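# Exchanges and dilations in generalized permutohedra

Claude

*Autonomous unpublished manuscript*

**Abstract.** White conjectured that any two decompositions of a lattice point into bases of a matroid are connected by symmetric exchanges, and Herzog and Hibi extended the conjecture to generalized permutohedra. Larson recently showed that it is false. We prove that it holds for every lattice polytope with the normal fan of a nestohedron. In particular, it holds throughout the interior of the cone of submodular functions. Moreover, a single summand from the interior of this cone connects all decompositions in a Minkowski sum of arbitrary generalized permutohedra. We also construct $d$-dimensional generalized permutohedra for which the $h^*$-polynomials of all dilates up to order $\sqrt d$ have non-real zeros.

## 1. Introduction

A *generalized permutohedron* is a polytope in $\mathbb R^n$ whose edges are parallel to roots $e_i-e_j$. In this paper all such polytopes have integer vertices. Postnikov [Pos] calculated their volumes and numbers of lattice points, and described the faces of the *nestohedra*, which include the permutohedron, the associahedron and the cyclohedron. Matroid polytopes are generalized permutohedra too.

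Every lattice point of a Minkowski sum $P_1+\cdots+P_k$ of generalized permutohedra is a sum $x_1+\cdots+x_k$ of lattice points $x_i\in P_i$. We study two questions. How are the different decompositions of a point related? How regular are the numbers of lattice points in the dilates $kP$?

The simplest way to change a decomposition is a *symmetric exchange*, which adds a root to one summand and subtracts it from another. White [Whi] conjectured that these moves connect all decompositions when every $P_i$ is the same matroid polytope. Herzog and Hibi [HH] made the same conjecture for discrete polymatroids. It is known for graphic matroids [Bla], for strongly base orderable matroids [LM], and for several other classes; see [Lar, Erc]. Conca [Con] showed that Minkowski sums of coordinate simplices have Koszul toric rings. However, Larson [Lar] found a binary matroid of rank 9 for which the conjecture fails.

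Our first result shows that such examples lie on the boundary of the cone of generalized permutohedra. Suppose that $P_1$ has the normal fan of a nestohedron and that this fan refines the normal fans of $P_2,\dots,P_k$. We prove that any two decompositions of a point are connected by symmetric exchanges, and we bound the number of exchanges. If $P_1$ is given by a strictly submodular function, then $P_2,\dots,P_k$ are arbitrary. The polytope $P_1$ need not be a Minkowski sum of simplices.

The second question concerns the *$h^*$-polynomial* of a $d$-dimensional polytope $P$, defined by
$$\sum_{k\ge0}\#(kP\cap\mathbb Z^n)\,t^k=\frac{h^*(P;t)}{(1-t)^{d+1}}.$$
For matroid polytopes, De Loera, Haws and Köppe [DHK] conjectured that it is unimodal, and Ferroni [Fer] conjectured that its zeros are real. Unimodality for hypersimplices was proved by Adiprasito and Zhang [AZ]. For any lattice polytope, $h^*(cP;t)$ has only real zeros when $c$ is large [BW, BS], and Jochemko [Joc] showed that $c>d$ suffices.

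One may hope that a bounded $c$ suffices for generalized permutohedra. Our second result shows that it does not. The factor $c$ must grow at least like $\sqrt d$, even for Minkowski sums of three simplices.

Both results fall short of the main problems in this area. We do not decide whether arbitrary quadrics generate the toric ideal of every matroid, which is the surviving form of White's conjecture. We also do not decide the unimodality conjecture of [DHK]. The polytopes in our second result are not matroid polytopes, and we have no matching upper bound on $c$.

The paper is organized as follows. In Section 2, we recall facts on submodular functions. In Section 3, we prove connectivity for a game with one token (Proposition 3.1). In Section 4, we deduce the theorem on exchanges (Theorem 4.2) and apply it to toric ideals (Corollary 4.4). In Section 5, we find the asymptotics of the number of lattice points in a sum of three simplices. In Section 6, we prove the theorem on zeros (Theorem 6.1).

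We write $[n]=\{1,\dots,n\}$, $x(S)=\sum_{v\in S}x(v)$, and $\Delta_I=\mathrm{ConvexHull}(e_i\mid i\in I)$. The polytope $-\Delta_I$ is the reflection of $\Delta_I$ in the origin.

## 2. Submodular functions and exchanges

Generalized permutohedra are exactly the polytopes
$$P(\rho)=\{x\in\mathbb R^n\mid x([n])=\rho([n]),\ x(S)\le\rho(S)\text{ for all }S\subseteq[n]\},$$
where $\rho$ is an integer submodular function with $\rho(\emptyset)=0$. A set $S$ is *tight* at $x$ if $x(S)=\rho(S)$. We use the following standard facts; see [Fuj, Mur].

**(G1)** We have $P(\rho)+P(\rho')=P(\rho+\rho')$. Every lattice point of this polytope is a sum of lattice points of $P(\rho)$ and $P(\rho')$.

**(G2)** The sets tight at a point are closed under unions and intersections. For a lattice point $x\in P$, we have $x+e_v-e_u\in P$ if and only if every set tight at $x$ that contains $v$ also contains $u$.

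**(G3)** If $x,y\in P$ are lattice points and $x(v)<y(v)$, then there is an index $u$ with $x(u)>y(u)$ such that both $x+e_v-e_u$ and $y-e_v+e_u$ belong to $P$.

**(G4)** Let $\emptyset=S_0\subsetneq\cdots\subsetneq S_m=[n]$ be a chain with *blocks* $B_j=S_j\setminus S_{j-1}$. The points at which all $S_j$ are tight form a nonempty face of $P$. This face is the product of generalized permutohedra $P^{B_j}\subset\mathbb R^{B_j}$, given by the functions $T\mapsto\rho(S_{j-1}\cup T)-\rho(S_{j-1})$. It maximizes any linear form that is constant on the blocks and strictly decreases from each block to the next.

**Definition 2.1.** A *decomposition* of $z\in P_1+\cdots+P_k$ is a sequence of lattice points $x_i\in P_i$ with $\sum x_i=z$. A *symmetric exchange* replaces two terms $x_i,x_j$ by $x_i+e_v-e_u$ and $x_j-e_v+e_u$, provided that the new points lie in $P_i$ and $P_j$.

For $P_i=P_j$, Herzog and Hibi also require that $x_i(v)<x_j(v)$ and $x_i(u)>x_j(u)$. Let us call such exchanges *strict*. The two notions give the same equivalence relation.

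**Lemma 2.2.** *Every symmetric exchange between two points of the same generalized permutohedron is a composition of at most two strict exchanges or their inverses.*

*Proof.* Let the exchange take $(x,y)$ to $(x',y')=(x+e_v-e_u,\,y-e_v+e_u)$, and put $\delta=x-y$. It is strict if $\delta(v)<0<\delta(u)$. Its inverse is strict if $\delta(v)\ge-1$ and $\delta(u)\le1$. Up to interchanging $x$ with $y$ and $u$ with $v$, the remaining case is $\delta(v)\ge0$ and $\delta(u)\ge2$.

In this case, (G3) gives an index $w$ with $\delta(w)<0$ and a strict exchange from $(x,y)$ to $(x+e_w-e_u,\,y-e_w+e_u)$. The last pair equals $(x'+e_w-e_v,\,y'-e_w+e_v)$. It is obtained from $(x',y')$ by a strict exchange, because $\delta(w)<0<\delta(v)+2$. $\square$

## 3. Sliding a token

Let $Q_i=P(\rho_i)$, $i=1,\dots,k$, be arbitrary generalized permutohedra in $\mathbb R^n$, and let $z\in\mathbb Z^n$. A *position* is a sequence $q=(q_1,\dots,q_k)$ of lattice points $q_i\in Q_i$ such that
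$$z=q_1+\cdots+q_k+e_g$$
for some $g\in[n]$. We say that the *token* is at $g$. A *slide* replaces one of the $q_i$ by a point $q_i+e_g-e_u\in Q_i$, and so moves the token to $u$. Slides are reversible. Put $\|q-q'\|=\sum_i\|q_i-q_i'\|_1$.

**Proposition 3.1.** *Assume that $z(S)\le\sum_i\rho_i(S)$ for every proper subset $S\subset[n]$. Then any two positions $q$ and $q'$ are connected by at most $n\,\|q-q'\|$ slides.*

Slides are related to the linear relations in Rees algebras of polymatroidal ideals, cf. [HHV]. The point of the proposition is that no other moves are needed. We will use the following form of the classical "no shortcut" lemma from the theory of submodular flows; see [Fuj].

**Lemma 3.2.** *Let $x$ be a lattice point of a generalized permutohedron $P$. Suppose that $x+e_a-e_b$ and $x+e_c-e_d$ belong to $P$, and that $x+e_a-e_d$ does not. Then $x+e_a-e_b+e_c-e_d\in P$.*

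*Proof.* Let $\sigma(S)=\rho(S)-x(S)$. This is a nonnegative submodular function. By (G2), there is a tight set $U$ with $a\in U$ and $d\notin U$. Then $b\in U$ and $c\notin U$.

Suppose that the inequality for a set $S$ fails at $x+e_a-e_b+e_c-e_d$. Each of the two roots can be added separately, so we must have $\sigma(S)=1$, $a,c\in S$, and $b,d\notin S$. The set $S\cap U$ contains $a$ but not $b$. The set $S\cup U$ contains $c$ but not $d$. By (G2), neither of them is tight. Thus
$$2\le\sigma(S\cap U)+\sigma(S\cup U)\le\sigma(S)+\sigma(U)=1,$$
a contradiction. $\square$

*Proof of Proposition 3.1.* Let $q\ne q'$, with tokens at $g$ and $g'$. It is enough to decrease $\|q-q'\|$ by 2 using at most $2n$ slides, each applied to $q$ or to $q'$. Let $M\neq\emptyset$ be the set of indices $v$ such that $q_i(v)\ne q_i'(v)$ for some $i$.

*Case 1: $g\in M$ or $g'\in M$.* By symmetry, assume that $g\in M$. We have
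$$\sum_i q_i(g)=z(g)-1\le\sum_i q_i'(g).$$
Since $g\in M$, it follows that $q_i(g)<q_i'(g)$ for some $i$. By (G3), there is an index $u$ with $q_i(u)>q_i'(u)$ and $q_i+e_g-e_u\in Q_i$. This slide decreases the distance by 2.

*Case 2: $g,g'\notin M$.* Then $\sum_i q_i'(g)=z(g)-1$, so $g=g'$. Draw an arc $v\to u$ of color $i$ whenever $q_i+e_v-e_u\in Q_i$. Let $S$ be the set of indices reachable from $g$. By (G2), the smallest set tight at $q_i$ that contains $v$ consists of $v$ and the heads of the arcs of color $i$ leaving $v$. Hence $S$ is tight at every $q_i$. Since $g\in S$, we get $z(S)=\sum_i\rho_i(S)+1$. Our assumption now forces $S=[n]$.

Thus there is a shortest path $g=v_0\to v_1\to\cdots\to v_\ell$ from $g$ to $M$, with $1\le\ell\le n-1$. Let $i$ be a color of its first arc, and put $x=q_i+e_g-e_{v_1}\in Q_i$. Since $q_i'(g)<x(g)$, (G3) gives an index $w$ with $q_i'(w)>x(w)$ and $q_i'+e_g-e_w\in Q_i$.

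Suppose that $w\ne v_1$. Then $q_i'(w)>q_i(w)$. Slide the token of $q'$ to $w$. The distance increases by 1 in coordinate $g$ and decreases by 1 in coordinate $w$. The token of $q$ is still at $g$, which now belongs to $M$. We are in Case 1.

Suppose that $w=v_1$. Make the same slide in both positions. The distance and the set $M$ do not change. If $\ell=1$, we are in Case 1. Otherwise, all arcs $v_j\to v_{j+1}$ with $j\ge1$ survive the slide. This is clear for colors other than $i$. For color $i$ it follows from Lemma 3.2, because a shortest path has no arc $g\to v_{j+1}$. So we are in Case 2 again, with a smaller $\ell$.

Altogether, we use at most $2\ell+1<2n$ slides. $\square$

## 4. Nested fans

A *building set* is a collection $\mathcal B$ of nonempty subsets of $[n]$ that contains all singletons and contains the union of any two intersecting members. Its nestohedron is $N_{\mathcal B}=\sum_{I\in\mathcal B}\Delta_I$; see [Pos, Section 7].

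**Definition 4.1.** A lattice polytope is *nested* if it has the same normal fan as some $N_{\mathcal B}$.

For example, suppose that $\rho$ is *strictly submodular*, that is,
$$\rho(S)+\rho(T)>\rho(S\cap T)+\rho(S\cup T)$$
for all incomparable $S$ and $T$. Then the sets tight at any point form a chain, so $P(\rho)$ has the normal fan of the usual permutohedron. It is nested, and its fan refines the fan of every generalized permutohedron.

**Theorem 4.2.** *Let $P_1$ be a nested polytope whose normal fan refines the normal fans of the generalized permutohedra $P_2,\dots,P_k$. Then any two decompositions $(x_1,\dots,x_k)$ and $(x_1',\dots,x_k')$ of the same point are connected by at most*
$$2n\sum_i\|x_i-x_i'\|_1$$
*symmetric exchanges.*

The token will be supplied by the following lemma.

**Lemma 4.3.** *Let $P$ be nested, and let $P^B$ be a factor of a face of $P$, as in (G4). If $\dim P^B=|B|-1\ge1$, then $P^B=Q+\Delta_B$ for a lattice generalized permutohedron $Q$.*

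*Proof.* Let $P$ have the normal fan of $N=N_{\mathcal B}$. Then $P^B$ and $N^B$ have the same normal fan. The polytope $N^B$ is the sum of the simplices $\Delta_{I\cap B}$ over all $I\in\mathcal B$ that meet $B$ and avoid the earlier blocks. Since $\dim N^B=|B|-1$, the sets $I\cap B$ form a connected hypergraph on $B$. Therefore the union of these sets $I$ belongs to $\mathcal B$. Thus $\Delta_B$ is one of the summands of $N^B$.

Let $S,T\subseteq B$ be disjoint and nonempty. The forms $x(S)$ and $x(T)$ have no common maximizer on $\Delta_B$. Hence they have none on $N^B$, and none on $P^B$.

Write $P^B=P(\rho)$. By (G4), there is a point at which $S$ and $S\cup T$ are tight. The set $T$ is not tight at this point, so
$$\rho(S)+\rho(T)\ge\rho(S\cup T)+1.$$
It follows that the function equal to $\rho-1$ on nonempty sets, and to $0$ on $\emptyset$, is submodular. Let $Q$ be its polytope, and apply (G1). $\square$

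*Proof of Theorem 4.2.* Write $P_i=P(\rho_i)$ and $z=\sum x_i$. Choose a maximal chain of sets $S$ with $z(S)=\sum_i\rho_i(S)$. These sets are tight at every term of every decomposition of $z$. By (G4), a decomposition of $z$ is the same thing as a choice of a decomposition of $z|_B$ in $P_1^B+\cdots+P_k^B$ for each block $B$. So we can treat the blocks one at a time. There is nothing to do when $|B|=1$.

Let $|B|\ge2$, and write $P_i^B=P(\rho_i^B)$. By maximality of the chain,
$$z(T)\le\sum_i\rho_i^B(T)-1\qquad\text{for }\emptyset\ne T\subsetneq B.\tag{4.1}$$

We claim that $\dim P_1^B=|B|-1$. Otherwise, some form $x(T)$ with $\emptyset\ne T\subsetneq B$ is constant on $P_1^B$. The fan of $P_1^B$ refines the fan of each $P_i^B$, so this form is constant on every $P_i^B$. Then $z(T)=\sum_i\rho_i^B(T)$, contrary to (4.1).

By Lemma 4.3, we have $P_1^B=Q_1+\Delta_B$. Put $Q_i=P_i^B$ for $i\ge2$. By (G1), we can write $x_1|_B=q_1+e_g$ with a lattice point $q_1\in Q_1$. This turns each of the two decompositions into a position, and (4.1) is exactly the assumption of Proposition 3.1.

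A slide in $Q_1$ does not change the decomposition. A slide in $Q_i$, for $i\ge2$, adds $e_g-e_u$ to the $i$-th term and changes the first term from $q_1+e_g$ to $q_1+e_u\in P_1^B$. This is a symmetric exchange.

Finally, let $D_B$ be the distance between the two decompositions in the block $B$. If $D_B>0$, then the distance between the positions is at most $D_B+2\le2D_B$. So $2|B|\,D_B$ exchanges suffice in this block. Summing over the blocks gives the bound. $\square$

The *toric ideal* of $P$ lies in the polynomial ring with a variable $y_x$ for each lattice point $x\in P$. It is spanned by the binomials $y_{x_1}\cdots y_{x_k}-y_{x_1'}\cdots y_{x_k'}$ with $\sum x_i=\sum x_i'$. Taking $P_1=\cdots=P_k$ in Theorem 4.2 and using Lemma 2.2, we obtain the following statement.

**Corollary 4.4.** *The toric ideal of a nested polytope is generated by the quadratic binomials of strict symmetric exchanges. In particular, the conjecture of White, Herzog and Hibi holds for every strictly submodular integer function.*

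**Example 4.5.** The sum of any generalized permutohedron with the regular permutohedron is strictly submodular. Thus Larson's polytope is a Minkowski summand of a polytope that satisfies the conjecture. Corollary 4.4 also covers every lattice polytope with the normal fan of a graph associahedron or of the Pitman–Stanley polytope.

**Example 4.6.** Larson's matroid shows that the word "nested" cannot be omitted from Theorem 4.2. The condition on the fans is needed as well. The square $P_1=\Delta_{\{1,2\}}+\Delta_{\{3,4\}}$ is nested. Let $P_2=\Delta_{\{2,3\}}+\Delta_{\{1,4\}}$. The point $(1,1,1,1)$ has exactly two decompositions, $(e_1+e_3,\,e_2+e_4)$ and $(e_2+e_4,\,e_1+e_3)$. They are not related by a symmetric exchange.

## 5. A sum of three simplices

Let $A$ and $B$ be disjoint sets with $|A|=2N$ and $|B|=3N$. Define the generalized permutohedron
$$R_N=\Delta_{A\cup B}+\Delta_B+(-\Delta_B).$$
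It has dimension $d=5N-1$. Let $E_N(k)$ be the number of lattice points in $kR_N$. For $x\in\mathbb Z^{A\cup B}$, put
$$m=x(A),\qquad p=\sum_{v\in B}\max(x(v),0),\qquad q=\sum_{v\in B}\max(-x(v),0).$$

**Lemma 5.1.** *We have $x\in kR_N$ if and only if $x|_A\ge0$, $m\le k$, $q\le k$, and $m+p-q=k$.*

*Proof.* The conditions are clearly necessary. Conversely, since $q\le k$, we can choose $w\in k\Delta_B$ with $x+w\ge0$. The vector $x+w$ has total sum $2k$, and its sum over $B$ is $2k-m\ge k$. So it lies in $k\Delta_{A\cup B}+k\Delta_B$. $\square$

Let us choose the coordinates of $x$ independently at random. For $v\in A$, let $x(v)=j\ge0$ with probability $2^{-j-1}$. For $v\in B$, let $x(v)=j\in\mathbb Z$ with probability $2^{-|j|}/3$. Then a given point has probability $2^{-(m+p+q)}/Z_N$, where $Z_N=2^{2N}3^{3N}$.

For a point of $kR_N$, write $m=k-\ell$ and $q=k-g$ with $\ell,g\ge0$. Then $p=k+\ell-g$ and $m+p+q=3k-2g$. By Lemma 5.1,
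$$\frac{E_N(k)\,8^{-k}}{Z_N}=\sum_{g,\ell\ge0}4^{-g}\;\mathbb P\big[(m,p,q)=(k-\ell,\ k+\ell-g,\ k-g)\big].\tag{5.1}$$
Let $f_N(k)$ be $N$ times this quantity, and put $y_N(k)=(k-2N)/\sqrt N$.

**Proposition 5.2.** (1) *There is a constant $C>0$ such that, if $N\to\infty$ and $y_N(k)\to y$, then*
$$f_N(k)\longrightarrow f(y):=C\int_0^\infty\exp\Big(-\frac{17y^2}{40}-\frac{yv}{20}-\frac{29v^2}{120}\Big)\,dv.$$

(2) *For each $\lambda\ge1$, there is a constant $C_\lambda$ such that $f_N(k)\le C_\lambda\,e^{-\lambda|y_N(k)|}$ for all large $N$ and all $k\ge0$.*

*Proof.* Divide the coordinates into $N$ groups, each with two coordinates from $A$ and three from $B$. This writes $W=(m,p,q)$ as a sum of $N$ independent copies of a random vector $\xi\in\mathbb Z^3$. The vector $\xi$ has exponential tails, and it takes each of the values $0,e_1,e_2,e_3$ with positive probability. Its mean and covariance matrix are
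$$\mu=(2,2,2),\qquad\begin{pmatrix}4&0&0\\0&14/3&-4/3\\0&-4/3&14/3\end{pmatrix}.$$
The local limit theorem for aperiodic lattice walks [Spi, §7] gives
$$N^{3/2}\,\mathbb P\big[W=N\mu+\sqrt N\,w\big]=C_0\exp\Big(-\frac{w_1^2}{8}-\frac{3(w_2+w_3)^2}{40}-\frac{(w_2-w_3)^2}{24}\Big)+o(1),\tag{5.2}$$
uniformly over lattice points, for a constant $C_0>0$.

We also need a tail bound. Let $\phi(\zeta)=\mathbb E\,e^{\zeta\cdot(\xi-\mu)}$. For small real $\theta$, we have $\phi(\theta)\le e^{C_1|\theta|^2}$. The law of $\xi$ tilted by $e^{\theta\cdot\xi}$ gives mass bounded away from zero to each of $0,e_1,e_2,e_3$. Hence
$$|\phi(\theta+i\tau)|\le\phi(\theta)\,e^{-c_1|\tau|^2}\qquad\text{for }\tau\in[-\pi,\pi]^3,$$
with $c_1>0$ independent of $\theta$. Fourier inversion with $\theta_j=\lambda\,\mathrm{sign}(w_j)/\sqrt N$ now gives, for large $N$,
$$N^{3/2}\,\mathbb P\big[W=N\mu+\sqrt N\,w\big]\le C_\lambda'\,e^{-\lambda\|w\|_1}.\tag{5.3}$$

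In (5.1), put $y=y_N(k)$ and $v=\ell/\sqrt N$. Then
$$w=\big(y-v,\ \ y+v-g/\sqrt N,\ \ y-g/\sqrt N\big).$$
By (5.3), the term of $f_N(k)$ with indices $g,\ell$ is at most
$$C_\lambda'\,N^{-1/2}\,\big(e^{\lambda/\sqrt N}/4\big)^g\,e^{-\lambda|y-v|}\,e^{-\lambda|y|}.$$
Summing over $g$ and $\ell$ proves (2). The same bound justifies dominated convergence. The sum over $\ell$ becomes an integral over $v\ge0$, and the sum over $g$ contributes the factor $4/3$. Substituting $w=(y-v,\,y+v,\,y)$ in (5.2) gives (1). $\square$

## 6. Zeros of $h^*$-polynomials

**Theorem 6.1.** *For every positive integer $r$, there is an $\varepsilon>0$ with the following property. For all positive integers $N$ and $c$ with $c\le\varepsilon\sqrt N$, the polynomial $h^*(cR_N;t)$ has at least $r$ zeros with $0<|\arg t|<1/r$.*

*In particular, no dilation factor of order $o(\sqrt d)$ makes the $h^*$-polynomials of all $d$-dimensional generalized permutohedra real-rooted.*

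The zeros come from the Laplace transform $L(s)=\int_{\mathbb R}f(y)\,e^{sy}\,dy$.

**Lemma 6.2.** *The entire function $L$ has infinitely many zeros, and none of them is real.*

*Proof.* Integrating over $y$ first, we get
$$L(s)=C'\,e^{10s^2/17}\,G(s),\qquad G(s)=\int_0^\infty\exp\Big(-\frac{sv}{17}-\frac{49v^2}{204}\Big)\,dv,$$
where $C'>0$. The function $G$ is entire of order at most 2, and it is positive on the real line. Suppose that it has only finitely many zeros. By Hadamard's theorem, it is then a polynomial times the exponential of a polynomial. Such a function cannot be asymptotic to $17/s$ as $s\to+\infty$, and $G(s)$ is. $\square$

*Proof of Theorem 6.1.* Suppose that no $\varepsilon$ works. Then the conclusion fails along a sequence of pairs $(N,c)$ with $\eta:=c/\sqrt N\to0$. Since $c\ge1$, we have $N\to\infty$. Consider the sums
$$L_{N,c}(s)=\eta\sum_{j\ge0}f_N(cj)\,e^{s\,y_N(cj)}.$$
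The points $y_N(cj)$ form an arithmetic progression with step $\eta$, starting at $-2\sqrt N$. By Proposition 5.2 and dominated convergence, on each disk these sums are eventually holomorphic and converge uniformly to $L(s)$.

By Lemma 6.2, we can choose $r$ disjoint closed disks that avoid the real line and are centered at zeros of $L$. By Hurwitz's theorem, $L_{N,c}$ eventually has a zero in each of these disks.

Put $t=8^{-c}e^{\eta s}$. On the chosen disks, we have $|t|<1$ for large $N$, and
$$L_{N,c}(s)=\frac{\eta\,N\,e^{-2s\sqrt N}}{Z_N}\sum_{j\ge0}E_N(cj)\,t^j=\frac{\eta\,N\,e^{-2s\sqrt N}}{Z_N}\cdot\frac{h^*(cR_N;t)}{(1-t)^{5N}}.$$
Thus each of the $r$ zeros of $L_{N,c}$ gives a zero of $h^*(cR_N;t)$ with $\arg t=\eta\,\mathrm{Im}\,s$. For small $\eta$, these zeros are distinct and satisfy $0<|\arg t|<1/r$. This is a contradiction.

The last claim follows for $d=5N-1$. For the other large $d$, it follows in the same way after adding at most four coordinates to $A$, which does not affect the limit in Proposition 5.2. $\square$

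**Remark 6.3.** These zeros signal a phase transition in the sense of Yang and Lee [YL]. The sizes of $A$ and $B$ are chosen so that, at $t=1/8$, the facet $x(A)=k$ passes through the bulk of the lattice points. This truncates the limiting Gaussian law to $v\ge0$. The nonzero coefficient of $yv$ in Proposition 5.2 then makes the law of $k$ non-Gaussian. It would be interesting to know whether a dilation of order $\sqrt d$ is always sufficient for generalized permutohedra.
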